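\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Hadamard matrices of order $4(2q^2+1)$]{A short construction of Hadamard matrices of order $4(2q^2+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung, Momihara and Xiang proved that $\Z_2\times(\F_{q^2},+)$ contains a $(2q^2;q^2,q^2,q^2,q^2-1;2q^2-2)$ difference family when $q$ is a prime power of the form $12c^2+4c+3$. We give a short proof, with different blocks, which works for every prime power $q\equiv 3\pmod 8$. It uses only the orthogonality of characters and the absolute value of a Gauss sum. It follows that a Hadamard matrix of order $4(2q^2+1)$ exists for all these $q$.
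\end{abstract}

\maketitle

\section{Introduction}

A square $(1,-1)$ matrix with pairwise orthogonal rows is called a {\it Hadamard matrix}. Such matrices are conjectured to exist for all orders divisible by $4$, and many of the known families come from finite fields. The family studied here belongs to a line of work begun by Xia and Liu \cite{XL91,XL96}, who obtained the orders $4q^2$ for prime powers $q\equiv 1\pmod 4$ and $q\equiv 3\pmod 8$. Their sets are made of lines and half lines of the plane $\F_{q^2}$. This method was developed further by Xiang \cite{X98} and by Leung, Ma and Schmidt \cite{LMS06}.

Let $G$ be a finite abelian group with zero $0_G$. A subset $B$ of $G$ also stands for the sum of its elements in the group ring $\Z[G]$, and $B^{(-1)}=\{-x:x\in B\}$. Characters of $G$ are extended linearly to $\Z[G]$. By orthogonality, an element of $\Z[G]$ is determined by its character values. Subsets $B_0,\ldots,B_3$ of sizes $k_0,\ldots,k_3$ form a $(|G|;k_0,k_1,k_2,k_3;\lambda)$ {\it difference family}, with {\it blocks} $B_r$, if
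\[
\sum_{r=0}^3B_rB_r^{(-1)}=\lambda G+(k_0+k_1+k_2+k_3-\lambda)\cdot 0_G.
\]
We are concerned with the parameters
\begin{equation}\label{eq:par}
(2n;\,n,n,n,n-1;\,2n-2).
\end{equation}
If an abelian group contains a difference family with these parameters, then the Wallis-Whiteman array gives a Hadamard matrix of order $4(2n+1)$; see \cite[Theorem~4.17]{WSW}, or \cite[Theorem~5 and Section~3]{EKLO} for a recent account. The first such families are due to Whiteman \cite{W72} and Spence \cite{S75}. The two results closest to ours are the following.

\begin{theorem}\label{thm:known}
Let $q$ be a prime power and $n=q^2$. A difference family with parameters \eqref{eq:par} exists in each of the following cases:
\begin{itemize}
\item[(1)] {\em (Leung and Momihara \cite{LM18})} $q\equiv 1\pmod 4$;
\item[(2)] {\em (Leung, Momihara and Xiang \cite{LMX})} $q=12c^2+4c+3$ for an integer $c$, the group being $\Z_2\times(\F_{q^2},+)$.
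\end{itemize}
\end{theorem}

The proof of (2) in \cite{LMX}, which is the only earlier one we know, combines Peisert's partial difference sets with the difference families of \cite{LMS06}. It expands the mixed products of the blocks in the group ring and evaluates them with the table of cyclotomic numbers of order $8$. These numbers depend on a representation $q^2=a^2+2b^2$, and the restriction on $q$ comes from a linear relation that $q$, $a$ and $b$ have to satisfy.

We keep the lines and the $8^{\rm th}$ cyclotomic classes used in \cite{XL96,LMX}, but arrange them so that no cyclotomic number and no Gauss sum has to be evaluated. No auxiliary difference family is needed either, and the quadratic restriction on $q$ disappears.

\begin{theorem}\label{thm:main}
For every prime power $q\equiv 3\pmod 8$, the group $\Z_2\times(\F_{q^2},+)$ contains a difference family with parameters \eqref{eq:par}, where $n=q^2$.
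\end{theorem}

The Wallis-Whiteman array then gives the matrices of the title.

\begin{theorem}\label{thm:had}
For every prime power $q\equiv 3\pmod 8$, there is a Hadamard matrix of order $4(2q^2+1)$.
\end{theorem}

Since $c(3c+1)$ is even, we have $12c^2+4c+3\equiv 3\pmod 8$. Hence these two theorems contain the main results \cite[Theorems~1.2 and 1.3]{LMX}. The first additional values of $q$ are
\[
27,\ 67,\ 83,\ 107,\ 131,\ 139,\ 163.
\]
By the counts reported in \cite{LMX}, the number of admissible $q<10^7$ rises from $386$ to $166181$. Whether the family in \cite{LMX} is infinite was left open there. The present one is infinite, since it includes all odd powers of $3$.

\section{The construction}

From now on $q=8m+3$ is a prime power, where $m\ge 0$, and $\omega$ generates $\F_{q^2}^\ast$. We write $\delta$ for the subset $\{0\}$, which is the identity of the ring $\Z[(\F_{q^2},+)]$. The lines through the origin and the $8^{\rm th}$ cyclotomic classes are
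\[
S_t=\omega^t\F_q\quad(0\le t\le q),\qquad C_j=\omega^j\langle\omega^8\rangle\quad(0\le j\le 7).
\]
For $j=0,1,2,3$, define the group ring elements
\[
X_j=\sum_{k=0}^{2m}(-1)^kS_{j+4k},\qquad Y_j=C_j-C_{j+4}.
\]
The two halves of each block will be read off from the following elements:
\begin{equation}\label{eq:PQ}
\begin{aligned}
P_0&=X_0+Y_1+X_2-X_3, &\quad Q_0&=X_0-X_1-X_2+Y_3,\\
P_1&=X_0+Y_1-X_2+X_3, & Q_1&=-X_0-X_1+X_2+Y_3,\\
P_2&=X_0-X_1+X_2-X_3+\delta, & Q_2&=X_0-X_1+X_2-X_3-\delta,\\
P_3&=Y_0+X_1+Y_2-X_3+\delta, & Q_3&=Y_0-X_1-Y_2+X_3+\delta.
\end{aligned}
\end{equation}
The elements in the first two rows are modelled on the sets of Xia and Liu \cite{XL96}, and the third row gives a block of a kind used in \cite{LM18}.

\begin{lemma}\label{lem:pm}
All coefficients of $P_r$ and $Q_r$, $r=0,1,2,3$, are $\pm1$.
\end{lemma}

\begin{proof}
Since $\F_q^\ast=\langle\omega^{q+1}\rangle$ and $q+1=4(2m+1)$, the sets $S_{j+4k}\setminus\{0\}$, $0\le k\le 2m$, partition $C_j\cup C_{j+4}$. So both $X_j$ and $Y_j$ have coefficients $\pm1$ on $C_j\cup C_{j+4}$ and $0$ on the rest of $\F_{q^2}^\ast$. For each $j$, every expression in \eqref{eq:PQ} involves exactly one of $X_j$ and $Y_j$. This proves the claim away from the origin. At the origin, $X_j$ has coefficient $1$ and $Y_j$ has coefficient $0$. Thus the coefficient there is $-1$ in $Q_0,Q_1,Q_2$ and $1$ in the other five elements.
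\end{proof}

Let $G=\Z_2\times(\F_{q^2},+)$. By Lemma~\ref{lem:pm}, there are subsets $B_0,\ldots,B_3$ of $G$ such that
\begin{equation}\label{eq:B}
G-2B_r=\{0\}\times P_r+\{1\}\times Q_r.
\end{equation}
Explicitly, $(0,x)\in B_r$ if $x$ has coefficient $-1$ in $P_r$, and $(1,x)\in B_r$ if $x$ has coefficient $-1$ in $Q_r$. The character values of these blocks are governed by the elements $P_r\pm Q_r$, which are listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{The coefficients of $\delta,X_0,\ldots,X_3$ in $P_r\pm Q_r$, and the remaining terms.}\label{tab}
\[
\begin{array}{|c||r|rrrr|c|}
\hline
 &\delta&X_0&X_1&X_2&X_3&\text{remaining terms}\\
\hline\hline
P_0+Q_0&0&2&-1&0&-1&Y_1+Y_3\\
P_1+Q_1&0&0&-1&0&1&Y_1+Y_3\\
P_2+Q_2&0&2&-2&2&-2&0\\
P_3+Q_3&2&0&0&0&0&2Y_0\\
\hline
\text{sum of squares}&4&8&6&4&6&\\
\hline\hline
P_0-Q_0&0&0&1&2&-1&Y_1-Y_3\\
P_1-Q_1&0&2&1&-2&1&Y_1-Y_3\\
P_2-Q_2&2&0&0&0&0&0\\
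P_3-Q_3&0&0&2&0&-2&2Y_2\\
\hline
\text{sum of squares}&4&4&6&8&6&\\
\hline
\end{array}
\]
\end{table}

\begin{proposition}\label{prop:red}
Suppose that
\begin{equation}\label{eq:goal}
\sum_{r=0}^3|\psi(P_r+\varepsilon Q_r)|^2=8q^2+4
\end{equation}
for $\varepsilon=\pm1$ and every nontrivial additive character $\psi$ of $\F_{q^2}$. Then $B_0,\ldots,B_3$ form a difference family in $G$ with parameters \eqref{eq:par}, where $n=q^2$.
\end{proposition}

\begin{proof}
A character of $G$ has the form $\theta(s,x)=\varepsilon^s\psi(x)$, and \eqref{eq:B} gives
\[
\theta(G)-2\theta(B_r)=\psi(P_r+\varepsilon Q_r).
\]
If $\psi$ is trivial, then $\psi(X_j)=q$ and $\psi(Y_j)=0$. By Table~\ref{tab}, the four values $\psi(P_r+\varepsilon Q_r)$ are then $0,0,0,2$ for $\varepsilon=1$, and $2q,2q,2,0$ for $\varepsilon=-1$. The first list shows that the blocks have sizes $n,n,n,n-1$. The second shows that \eqref{eq:goal} also holds when $\psi$ is trivial and $\varepsilon=-1$.

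Consequently $\sum_r|\theta(B_r)|^2=2n+1$ for every nontrivial $\theta$. So the two sides of
\[
\sum_{r=0}^3B_rB_r^{(-1)}=(2n-2)G+(2n+1)\cdot 0_G
\]
agree under all nontrivial characters. The trivial character sends both sides to $4n^2-2n+1$, and hence they are equal.
\end{proof}

Theorem~\ref{thm:main} is thus reduced to the next statement.

\begin{theorem}\label{thm:char}
The elements \eqref{eq:PQ} satisfy \eqref{eq:goal} for $\varepsilon=\pm1$ and every nontrivial additive character $\psi$ of $\F_{q^2}$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:char}}

Fix a nontrivial additive character $\psi$. Each line is an additive subgroup, so its value under $\psi$ is $q$ if $\psi$ is trivial on it, and $0$ otherwise. These values add up to $q$, because $S_0+\cdots+S_q=\F_{q^2}+q\delta$. Hence $\psi$ is trivial on exactly one line $S_t$, and
\begin{equation}\label{eq:X}
\psi(X_j)=
\begin{cases}
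\pm q&\text{if } j\equiv t\pmod 4,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Next, $(q^2-1)/2=4(2m+1)(4m+1)\equiv 4\pmod 8$, so $-1\in C_4$. Therefore the numbers
\[
y_j:=\psi(Y_j)=\psi(C_j)-\overline{\psi(C_j)},\qquad j=0,1,2,3,
\]
are purely imaginary. We need just two relations among them. Below, $i=\sqrt{-1}$.

\begin{lemma}\label{lem:gauss}
With $t$ and $y_j$ as above,
\begin{align*}
4|y_0|^2+2|y_1+y_3|^2&=|1-i^t|^2q^2,\\
4|y_2|^2+2|y_1-y_3|^2&=|1+i^t|^2q^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $\zeta=(1+i)/\sqrt2$, and let $\chi$ be the multiplicative character of $\F_{q^2}$ with $\chi(\omega)=\zeta$. Then $\chi^q=\chi^3$ and $\chi(-1)=-1$. Consider the Gauss sums
\begin{align*}
g_1&=\sum_{x\ne0}\chi(x)\psi(x)=y_0+\zeta y_1+iy_2+\zeta^3y_3,\\
g_3&=\sum_{x\ne0}\chi^3(x)\psi(x)=y_0+\zeta^3y_1-iy_2+\zeta y_3.
\end{align*}
A Gauss sum over $\F_{q^2}$ with both characters nontrivial has absolute value $q$ \cite[Theorem~5.11]{LN97}, so $|g_1|=q$.

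We compare the two sums by the classical substitution $x\mapsto x^q$. Put $z=\omega^t$. For every $x$ we have $z(x+x^q)\in S_t$, and so $\psi(zx^q)=\psi(-zx)$. As $x\mapsto zx^q$ permutes $\F_{q^2}^\ast$,
\[
g_1=\sum_{x\ne0}\chi(zx^q)\psi(zx^q)=\chi(z)\sum_{x\ne0}\chi^3(x)\psi(-zx)=\chi(z)\chi^{-3}(-z)\,g_3=-i^{-t}g_3.
\]
Thus $g_3=-i^tg_1$. Since $\zeta+\zeta^3=i\sqrt2$ and $\zeta-\zeta^3=\sqrt2$, it follows that
\begin{align*}
(1-i^t)g_1&=g_1+g_3=2y_0+i\sqrt2\,(y_1+y_3),\\
(1+i^t)g_1&=g_1-g_3=2iy_2+\sqrt2\,(y_1-y_3).
\end{align*}
In each line, one of the two terms on the right is real and the other is purely imaginary. Taking squared absolute values proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Apply $\psi$ to the rows of Table~\ref{tab}. The real part of $\psi(P_r+\varepsilon Q_r)$ comes from $\delta$ and the $X_j$, and the imaginary part comes from the last column.

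Let $\varepsilon=1$. No row contains both $\delta$ and an $X_j$, and by \eqref{eq:X} only one $\psi(X_j)$ is nonzero. So the squares of the four real parts add up to
\[
4+8q^2,\quad 4+6q^2,\quad 4+4q^2,\quad 4+6q^2\qquad\text{for } t\equiv0,1,2,3\pmod 4,
\]
respectively. The squares of the imaginary parts add up to $4|y_0|^2+2|y_1+y_3|^2$. By Lemma~\ref{lem:gauss}, this is $0$, $2q^2$, $4q^2$, $2q^2$, respectively.

Let $\varepsilon=-1$. In the same way, the real parts contribute
\[
4+4q^2,\quad 4+6q^2,\quad 4+8q^2,\quad 4+6q^2\qquad\text{for } t\equiv0,1,2,3\pmod 4.
\]
The imaginary parts contribute $4|y_2|^2+2|y_1-y_3|^2$, which is $4q^2$, $2q^2$, $0$, $2q^2$, respectively.

In every case the total is $8q^2+4$.
\end{proof}

With Proposition~\ref{prop:red}, this proves Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:had}.

Together with Theorem~\ref{thm:known}(1), we obtain a Hadamard matrix of order $4(2q^2+1)$ for every odd prime power $q\not\equiv7\pmod 8$. The construction does not cover $q\equiv 7\pmod 8$. In that case $(q+1)/4$ is even and $-1\in C_0$, so the arguments for Lemmas~\ref{lem:pm} and~\ref{lem:gauss} both break down. We do not know whether the conclusion of Theorem~\ref{thm:main} holds for all such $q$.

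\end{document}
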